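# Optimal stabilization of entanglement under intrinsic decoherence by static local fields, for arbitrary interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaouki, Sanpera and Mansour found that a magnetic field tuned to a level crossing preserves part of the entanglement of two spin-1 particles under intrinsic decoherence. They suggested that the effect is model independent. We prove a stronger statement using a different mechanism. For every interaction between two $d$-level spins, static on-site fields preserve a prescribed maximally entangled or isotropic state for all times, with arbitrarily high fidelity. We determine when the protection can be exact. Otherwise, the smallest possible loss decays as the inverse square of the field strength, and we find its exact leading coefficient. A pure state can be protected in every model if and only if its nonzero Schmidt coefficients are equal. In the spin-1 model, the steady-state fidelity rises from $29/81$ at resonance to exactly $1$. Up to local phases, GHZ and W states can also be protected in every many-spin model.

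## I. Introduction

Entanglement and coherence are useful only while they last. In Milburn's model of intrinsic decoherence (ID) [1], superpositions of different energies decay even in a closed system. What survives depends on the Hamiltonian, so external fields offer a way to control it.

Chaouki, Sanpera and Mansour [2] studied two spin-1 particles with bilinear and biquadratic couplings $J$ and $K$, prepared in an isotropic state. They showed that a uniform field $B_z=\pm\frac32(K-J)$ creates a degeneracy that enhances the steady-state entanglement and coherence. They expected the same in other models. However, the resonance saves only part of the state and disappears under any detuning. Level crossings along a one-parameter family are also exceptional in the absence of symmetry [3].

Other approaches leave the general question open. Continuous dynamical decoupling protects entanglement with oscillating fields [4]. A strong static Hamiltonian confines the dynamics to its eigenspaces [5], but only functions of that Hamiltonian are guaranteed to stay nearly conserved for all times [6]. The projector onto an entangled state is never a function of an on-site field.

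The closest result is due to Malvetti [7], who showed that unbounded local controls can maintain any Schmidt spectrum of a bipartite system. There the state is specified only up to local unitaries. Moreover, the compensating Hamiltonians diverge as Schmidt coefficients merge, which happens at maximal entanglement.

Here both the interaction and the state are prescribed, and the fields are static. We choose a suitable nearby state first and then solve for fields that make it stationary. This order of reasoning is borrowed from Ref. [8].

Section II introduces the model and Sec. III the quantifiers. Section IV presents the results, and Sec. V concludes. The proofs are in the appendices.

## II. Interacting spins under intrinsic decoherence

Consider two spins with $d\ge2$ levels and Hamiltonian

$$
H=H_0+h,\qquad h=h_1\otimes\mathbb I+\mathbb I\otimes h_2 .
$$

The interaction $H_0$ is an arbitrary known Hermitian operator, and $h$ is a static *on-site field*. For spin 1/2, $h$ is a magnetic field on each site. For spin 1, it consists of linear and quadratic Zeeman terms.

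Constants in $h$ do not affect the dynamics, so we measure its strength after making $h_1$ and $h_2$ traceless:

$$
|h|^2=\|h_1\|^2+\|h_2\|^2 .
$$

For matrices, $\|\cdot\|$ is the Hilbert–Schmidt norm, $\|\cdot\|_1$ the trace norm and $\|\cdot\|_\infty$ the operator norm.

As in Ref. [2], the state obeys $\dot\varrho=-i[H,\varrho]-\frac\gamma2[H,[H,\varrho]]$ with $\gamma>0$. Let $P_j$ project onto the eigenspace of energy $E_j$, and put $\omega_{jk}=E_j-E_k$. Then

$$
\varrho(t)=\sum_{j,k}e^{-i\omega_{jk}t-\gamma\omega_{jk}^2t/2}\,P_j\varrho(0)P_k . \tag{1}
$$

Our main initial state is the isotropic state

$$
\varrho(0)=p|\psi\rangle\langle\psi|+(1-p)\frac{\mathbb I}{d^2},\qquad |\psi\rangle=\frac1{\sqrt d}\sum_{a=0}^{d-1}|a,a\rangle . \tag{2}
$$

Since $H_0$ is arbitrary, a local change of basis lets $\psi$ stand for any given maximally entangled state.

## III. Quantifying the loss of coherence, purity and entanglement

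For a pure initial state $\phi$, let $w_j=\langle\phi|P_j|\phi\rangle$. By Eq. (1), its fidelity at time $t$ is

$$
F(t)=\sum_{j,k}w_jw_k\,e^{-\gamma\omega_{jk}^2t/2}\cos\omega_{jk}t .
$$

We define the **loss** as

$$
\epsilon=1-F(\infty)=1-\sum_jw_j^2 .
$$

It controls the whole evolution, because $1-F(t)\le2\sum_{j\ne k}w_jw_k=2\epsilon$ for all $t$ and $\gamma$.

Let $w=\max_jw_j$, the largest squared overlap of $\phi$ with a normalized eigenvector of $H$. The sum $\sum_jw_j^2$ is at least $w^2$, and at most both $w$ and $w^2+(1-w)^2$. Hence

$$
\max\{1-w,\;2w(1-w)\}\le\epsilon\le2(1-w). \tag{3}
$$

We call $\phi$ **stabilizable** for $H_0$ if $\inf_h\epsilon=0$. By Eq. (3), this means that $\phi$ is a limit of eigenvectors of Hamiltonians $H_0+h$. In particular, the stabilizable states form a closed set.

For the state (2), the loss of $\psi$ bounds all three quantifiers of Ref. [2].

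**Negativity.** Let $\mathcal N=(\|\varrho^\Gamma\|_1-1)/2$. Pairing $\varrho^\Gamma$ with the swap operator gives $\mathcal N\ge(d\langle\psi|\varrho|\psi\rangle-1)/2$, with equality for entangled isotropic states.

**Coherence.** Let $\mathcal C_{l_1}=\sum_{i\ne j}|\varrho_{ij}|$. Keeping only the entries between $|a,a\rangle$ and $|b,b\rangle$ gives $\mathcal C_{l_1}(t)\ge p(dF(t)-1)$, with equality at $t=0$.

**Linear entropy.** Let $\mathcal S_L=\frac{d^2}{d^2-1}(1-\operatorname{Tr}\varrho^2)$. By Eq. (1), the purity of the evolved $\psi$ decreases to $1-\epsilon$.

Therefore, for all $t\ge0$,

$$
\begin{aligned}
\mathcal N(t)&\ge\mathcal N(0)-dp\,\epsilon,\\
\mathcal C_{l_1}(t)&\ge\mathcal C_{l_1}(0)-2dp\,\epsilon,\\
\mathcal S_L(t)&\le\mathcal S_L(0)+\frac{d^2p^2}{d^2-1}\,\epsilon .
\end{aligned}\tag{4}
$$

The last bound becomes an equality as $t\to\infty$.

## IV. Results and discussion

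### A. Optimal protection for every interaction

The answer depends on $H_0$ only through the initial drift of the reduced state under unitary evolution,

$$
D=-i\operatorname{Tr}_2\big[H_0,|\psi\rangle\langle\psi|\big].
$$

This matrix is Hermitian and traceless. Define

$$
\kappa(D)=\min\{\|X\|\,\|Z\| : X,Z\text{ Hermitian},\ i[X,Z]=D\}.
$$

Appendix A shows that the minimum exists and that

$$
\tfrac12\|D\|_1\le\kappa(D)\le\tfrac{d-1}2\|D\|_1 . \tag{5}
$$

Thus $\kappa(D)=\|D\|_\infty$ for qubits. For qutrits, $\kappa(D)=\|D\|_\infty+|t_2|$, where $t_2$ is the middle eigenvalue of $D$.

**Theorem 1.** *Let $H_0$ be any two-spin Hamiltonian. Let $\epsilon_*(\Lambda)$ be the infimum of the loss of $\psi$ over on-site fields with $|h|\le\Lambda$.*

*(a) Some on-site field gives $\epsilon=0$ if and only if $D=0$. In that case one may take $h_1=h_2^{\mathsf T}=-\frac d2\operatorname{Tr}_2(H_0|\psi\rangle\langle\psi|)$.*

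*(b) In every case $\psi$ is stabilizable, and*

$$
\lim_{\Lambda\to\infty}\Lambda^2\epsilon_*(\Lambda)=d\,\kappa(D)^2 . \tag{6}
$$

*(c) If $H_0$ commutes with the exchange of the two spins, then (a) and (b) also hold with uniform fields, $h_1=h_2$.*

By Eq. (4), the entanglement, coherence and purity of every isotropic state are preserved forever, up to a loss $O(\Lambda^{-2})$. No symmetry, weak coupling or small $\gamma$ is required.

The mechanism is a dark state. The interaction tries to move $\psi$ away from maximal entanglement, and a field acting on $\psi$ alone cannot oppose this. But a field $X\otimes\mathbb I-\mathbb I\otimes X^{\mathsf T}$ of size $\Lambda$ annihilates $\psi$ while acting strongly on nearby states. An admixture of size $1/\Lambda$ can then cancel the drift.

As an example, add the anisotropy $g(S_{1x}S_{2y}+S_{1y}S_{2x})$ to the spin-1 model of Ref. [2]. Then $D=-\frac23gS_z$. Exact protection is impossible for $g\neq0$, and the optimal loss is $(4g^2/3+o(1))\Lambda^{-2}$.

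### B. The spin-1 model

Let $H_0=J\,\vec S_1\cdot\vec S_2+K(\vec S_1\cdot\vec S_2)^2$ and $\Delta=J-K\ne0$.

In a uniform field along $z$, the state $\psi$ has weights $\frac19,\frac29,\frac13,\frac13$ on the energies $4K-2J$, $K+J$ and $K+J\pm2B_z$ [2]. The steady-state fidelity is therefore $23/81$ off resonance, $29/81$ at resonance and $65/81$ at zero field. The resonance thus preserves less than no field at all. Two simple alternatives do better (Appendix B).

*A uniform transverse field.* Apply the field along $y$ and include the quadratic Zeeman term familiar from this model [9]:

$$
h_1=h_2=BS_y+qS_y^2 .
$$

For every $B$,

$$
\epsilon=\frac{16\,(q-\Delta)^2}{9\,[(2q-\Delta)^2+8\Delta^2]} . \tag{7}
$$

At $q=J-K$, every isotropic state is exactly stationary. The protection also tolerates detuning: a 10% error in $q$ gives a loss of about $2\times10^{-3}$.

*Linear Zeeman terms only.* Apply the magnetic fields

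$$
\vec B_{1,2}=\frac B{\sqrt3}\,(0,1,\pm\sqrt2) \tag{8}
$$

to the two sites. If $K\ne-J$ and $K\ne-3J$, then $\epsilon=O(B^{-2})$. This includes the couplings $J=0.8$, $K=-0.4$ used in Ref. [2]. Each field makes the magic angle of Lee–Goldburg decoupling [10] with the $y$ axis.

### C. Dependence on the initial state

Reference [2] also expected stabilization for other initial states. For pure states and arbitrarily high fidelity, the answer is as follows. Call a state *flat* if its nonzero Schmidt coefficients are equal.

**Theorem 2.** *A pure state $\phi$ of two spins is stabilizable for every $H_0$ if and only if it is flat.*

*More precisely, let $\rho_1$ be its reduced state and set $g(\phi)=\operatorname{Tr}\big(iH_0[\rho_1\otimes\mathbb I,|\phi\rangle\langle\phi|]\big)$. Every on-site field, however strong, satisfies*

$$
16\,\|H_0\|_\infty^2\,\epsilon\ge g(\phi)^2 . \tag{9}
$$

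*If $\phi$ is not flat, then $g(\phi)\ne0$ for all $H_0$ outside a hyperplane.*

Among states of full Schmidt rank, the maximally entangled ones are thus the only ones that can be protected in every model.

### D. Many spins

If local phases may be chosen, protection extends to multipartite states. For $n$ spins, an on-site field is a sum of one-spin terms, and its strength is defined as before.

**Theorem 3.** *Let $H_0$ be any Hamiltonian of $n\ge2$ spins, and fix positive normalized amplitudes $\alpha_x$. Consider either family*

$$
|\mathrm{GHZ}_\theta\rangle=\sum_{x=0}^{d-1}\alpha_xe^{i\theta_x}|x,\dots,x\rangle,\qquad
|\mathrm W_\theta\rangle=\sum_{x=1}^n\alpha_xe^{i\theta_x}|0,\dots,1_x,\dots,0\rangle .
$$

*For every large $\Lambda$, there are phases $\theta$ and a diagonal on-site field of strength $O(\Lambda)$ for which $\epsilon=O(\Lambda^{-2})$.*

The phases are set by one-spin gates, so they do not affect entanglement. For $n=2$ the theorem is close to the result of Ref. [7], and Theorem 2 shows that the freedom to choose phases cannot in general be dropped.

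## V. Concluding remarks

Static on-site fields protect maximal entanglement from intrinsic decoherence in every two-spin model. Equation (6) gives the exact asymptotic cost, and Theorem 2 identifies all pure states with this property.

The fields depend on $H_0$, and they preserve a prepared state rather than create it. For $d\ge3$, the general theorems use on-site terms beyond the linear Zeeman effect. Two questions remain open: an explicit error term in Eq. (6), and the optimal dependence on $n$ in Theorem 3.

## Appendix A: Proof of Theorem 1

### 1. Matrix notation and part (a)

For a $d\times d$ matrix $C$, write $|C\rangle=d^{-1/2}\sum_{a,b}C_{ab}|a,b\rangle$. Then $|\psi\rangle=|\mathbb I\rangle$ and $\langle C|C'\rangle=\operatorname{Tr}(C^\dagger C')/d$.

Define $\mathcal H$ by $H_0|C\rangle=|\mathcal H(C)\rangle$. For Hermitian $C$, write $\mathcal H(C)=\mathcal R(C)+i\mathcal T(C)$ with $\mathcal R(C)$ and $\mathcal T(C)$ Hermitian. Since $\langle C|H_0|C\rangle$ is real,

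$$
\operatorname{Tr}[C\,\mathcal T(C)]=0. \tag{A1}
$$

Put $R=\mathcal R(\mathbb I)$ and $T=\mathcal T(\mathbb I)$. From $\operatorname{Tr}_2(H_0|\psi\rangle\langle\psi|)=(R+iT)/d$ we get $T=dD/2$. Hence $\kappa(T)=d\kappa(D)/2$.

Write $h_1=V+X$ and $h_2^{\mathsf T}=V-X$, with $V$ and $X$ Hermitian. For traceless fields, $|h|^2=2\|X\|^2+2\|V\|^2$. The eigenvalue equation $H|C\rangle=E|C\rangle$ becomes

$$
\mathcal H(C)+[X,C]+\{V,C\}=EC. \tag{A2}
$$

For $C=\mathbb I$ it reads $R+iT+2V=E\,\mathbb I$. This requires $T=0$, and is then solved by $V=-R/2$. Since $\epsilon=0$ exactly when $\psi$ is an eigenvector, part (a) follows.

Part (b) follows too when $T=0$. From now on assume $T\ne0$.

### 2. The function $\kappa$

For $Y=(X+iZ)/\sqrt2$ we have $[Y^\dagger,Y]=i[X,Z]$ and $\|Y\|^2=(\|X\|^2+\|Z\|^2)/2$. Rescaling $X$ and $Z$ inversely gives

$$
\kappa(D)=\min\{\|Y\|^2:[Y^\dagger,Y]=D\}. \tag{A3}
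$$

Solutions are provided by the standard weighted shift [11]. Order the eigenvalues of $D$ so that their partial sums $\sigma_k$ are nonnegative, and take $Y=\sum_{k<d}\sqrt{\sigma_k}\,|k+1\rangle\langle k|$ in the eigenbasis. The minimum therefore exists. The bounds $\sigma_k\le\|D\|_1/2$ and $\|[Y^\dagger,Y]\|_1\le2\|Y\|^2$ give Eq. (5).

For $d=3$, let $t_1\ge t_2\ge t_3$ be the eigenvalues. Since $\kappa(-D)=\kappa(D)$, we may assume $t_2\ge0$, so that $\|D\|_\infty=-t_3$. The ordering $(t_2,t_1,t_3)$ gives $\kappa\le t_2-t_3$.

Conversely, $Y^\dagger Y\ge D$ and $YY^\dagger\ge-D$, and these two positive matrices have the same spectrum. Their largest eigenvalue is thus at least $-t_3$, and their second is at least $t_2$. Hence $\kappa=t_2-t_3$.

### 3. Choice of basis

Given an orthonormal basis, join $a$ and $b$ by an edge when $T_{ab}\ne0$.

**Lemma.** *For every $\eta>0$ there are an orthonormal basis and a real traceless diagonal matrix $c$ with distinct entries $c_a$ such that $T$ has zero diagonal, its graph is connected, and*

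$$
\|c\|^2\,\Sigma\le\kappa(T)^2+\eta,\qquad\text{where }\ \Sigma=\sum_{a\ne b}\frac{|T_{ab}|^2}{(c_a-c_b)^2}.
$$

*Proof.* Take an optimal pair $X,Z$ for $T$, with $Z$ traceless, and diagonalize $Z$. Then $T_{ab}=iX_{ab}(z_b-z_a)$. Hence $T_{ab}=0$ whenever $z_a=z_b$, and

$$
\sum_{z_a\ne z_b}\frac{|T_{ab}|^2}{(z_a-z_b)^2}\le\|X\|^2 .
$$

Moving the $z_a$ slightly to distinct values $c_a$ with zero sum gives the required inequality, with $\eta/2$ in place of $\eta$.

Suppose the graph is disconnected. Since $T\ne0$, there is an edge $ak$. Choose a vertex $b$ in another component. As $T_{aa}=T_{bb}=T_{ab}=0$, a real rotation of the basis vectors $a,b$ keeps the diagonal zero. For a small nonzero angle $\vartheta$, all old edges persist, and the new entry $T_{bk}=-T_{ak}\sin\vartheta$ joins the two components.

At most $d-1$ such rotations connect the graph. With $c$ held fixed, they change $\Sigma$ by arbitrarily little. ∎

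### 4. Upper bound

Work in the basis of the Lemma. For unitary $U$ and small real $s$, set

$$
C=\mathbb I+s\,UcU^\dagger .
$$

Let $f(U,s)$ be the traceless part of the diagonal of $U^\dagger\mathcal T(C)U$. Then $f(\mathbb I,0)=0$.

The derivative of $f$ in $U$ at this point is $A\mapsto\operatorname{diag}[T,A]$, with $A$ anti-Hermitian. It maps onto the real traceless diagonal matrices. Indeed, if such a matrix $v$ is orthogonal to its range, then $\operatorname{Tr}([v,T]A)=0$ for all $A$. Taking $A=[v,T]$ gives $[v,T]=0$. Connectedness makes $v$ a multiple of $\mathbb I$, so $v=0$.

The implicit function theorem now gives $U(s)\to\mathbb I$ as $s\to0$, with $f(U(s),s)=0$. In the eigenbasis of $C$, all diagonal entries of $\mathcal T(C)$ therefore equal one number $\tau$. Equation (A1) gives $\tau\operatorname{Tr}C=0$, so $\tau=0$.

For small $s>0$, define in that basis

$$
X_{ab}=\frac{\mathcal T(C)_{ab}}{is(c_b-c_a)}\ \ (a\ne b),\qquad X_{aa}=0,\qquad
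V_{ab}=-\frac{\mathcal R(C)_{ab}}{2+sc_a+sc_b}. \tag{A4}
$$

These matrices are Hermitian, with $[X,C]=-i\mathcal T(C)$ and $\{V,C\}=-\mathcal R(C)$. Thus Eq. (A2) holds exactly, with $E=0$.

As $s\to0$, $V$ stays bounded, so $|h|^2=2(\Sigma+o(1))/s^2$. The normalized eigenvector has squared overlap $(1+s^2\|c\|^2/d)^{-1}$ with $\psi$. By Eq. (3), $\epsilon\le2s^2\|c\|^2/d$.

Fix $\delta>0$ and choose $s^2=2(\Sigma+\delta)/\Lambda^2$. For large $\Lambda$ we have $|h|\le\Lambda$ and $\Lambda^2\epsilon\le4\|c\|^2(\Sigma+\delta)/d$. Letting $\delta\to0$ and then $\eta\to0$ yields

$$
\limsup_{\Lambda\to\infty}\Lambda^2\epsilon_*(\Lambda)\le\frac4d\,\kappa(T)^2=d\,\kappa(D)^2 .
$$

### 5. Lower bound

Let $L=\liminf\Lambda^2\epsilon_*(\Lambda)$, which is finite by the upper bound. Take a sequence $\Lambda\to\infty$ and traceless fields with $|h|\le\Lambda$ and $\Lambda^2\epsilon\to L$. By Eq. (3), $w\to1$.

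Project $\psi$ onto the eigenspace of weight $w$ and divide by $w$. This gives an eigenvector $|\mathbb I+Z\rangle$ with $\operatorname{Tr}Z=0$ and

$$
\|Z\|^2=\frac{d(1-w)}w\le\frac{d\,\epsilon}{2w^2}.
$$

Thus $Z=O(\Lambda^{-1})$, while $X,V=O(\Lambda)$. Equation (A2) reads

$$
\mathcal H(\mathbb I+Z)+[X,Z]+2V+\{V,Z\}=E(\mathbb I+Z).
$$

Its trace shows that $E=O(1)$. The equation itself then shows that $V=O(1)$. Consequently

$$
R+iT+[X,Z]+2V-E\,\mathbb I=O(\Lambda^{-1}).
$$

With $Z_H=(Z+Z^\dagger)/2$, the anti-Hermitian part gives $i[X,Z_H]=T+O(\Lambda^{-1})$.

Along a subsequence, $X/\Lambda\to X_\infty$ and $\Lambda Z_H\to Z_\infty$. These limits satisfy

$$
i[X_\infty,Z_\infty]=T,\qquad\|X_\infty\|^2\le\tfrac12,\qquad\|Z_\infty\|^2\le\tfrac12dL .
$$

Hence $\kappa(T)^2\le dL/4$, that is, $L\ge d\kappa(D)^2$. This proves (b).

### 6. Uniform fields

Exchange symmetry means $\mathcal H(C^{\mathsf T})=\mathcal H(C)^{\mathsf T}$. Therefore $\mathcal R(C)$ and $\mathcal T(C)$ are real symmetric whenever $C$ is. In particular, the field in (a) is uniform.

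For (b), we use the following fact [12, Theorem 3]: if three spectra belong to two Hermitian matrices and their sum, they also belong to two real symmetric matrices and their sum.

Apply it to $Y^\dagger Y=YY^\dagger+T$, with $Y$ optimal in Eq. (A3) for $T$. After an orthogonal conjugation, we obtain a real $M\ge0$ and a real orthogonal $O$ such that $M-OMO^{\mathsf T}=T$ and $\operatorname{Tr}M=\kappa(T)$. Then $iO\sqrt M$ is also optimal, and its associated matrix $Z$ is real symmetric.

The Lemma therefore holds with a real basis. The implicit function argument works with real orthogonal $U$, because $[v,T]$ is real antisymmetric. In Eq. (A4), $X$ is then imaginary and $V$ is real, so $h_2=(V-X)^{\mathsf T}=V+X=h_1$. The lower bound applies to all fields, which proves (c). ∎

## Appendix B: The spin-1 model

We use the standard spin matrices, with $S_x,S_z$ real and $S_y$ imaginary. Up to sign, the singlet is $|\Theta\rangle$ with $\Theta=2S_y^2-\mathbb I$.

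Checking total spins $0,1,2$ gives $\vec S_1\cdot\vec S_2=\mathrm{SWAP}-3|\Theta\rangle\langle\Theta|$ and $(\vec S_1\cdot\vec S_2)^2=\mathbb I+3|\Theta\rangle\langle\Theta|$. Hence

$$
\mathcal H(C)=KC+JC^{\mathsf T}-\Delta\operatorname{Tr}(\Theta C)\,\Theta . \tag{B1}
$$

**Transverse field.** Here $X=BS_y$ and $V=qS_y^2$. The orthonormal vectors $\sqrt{3/2}\,|S_y^2\rangle$ and $\sqrt3\,|\mathbb I-S_y^2\rangle$ span an invariant subspace. On it,

$$
H-(J+K)=\begin{pmatrix}2q-2\Delta&\sqrt2\Delta\\ \sqrt2\Delta&-\Delta\end{pmatrix},\qquad
\psi=\frac1{\sqrt3}\begin{pmatrix}\sqrt2\\1\end{pmatrix}.
$$

The squared gap is $(2q-\Delta)^2+8\Delta^2$, and the energy variance of $\psi$ is $\frac89(q-\Delta)^2$. For two levels, the variance is $w(1-w)$ times the squared gap, and $\epsilon=2w(1-w)$. This gives Eq. (7).

**Magic angle.** For a unit vector $u$, let $S_u=u\cdot\vec S$ and $Q_u=3S_u^2-2\mathbb I$. Matrices of the three types $\mathbb I$, $S_u$ and $Q_{u'}$ are mutually orthogonal, and

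$$
\operatorname{Tr}(S_uS_{u'})=2\,u\cdot u',\qquad\operatorname{Tr}(Q_uQ_{u'})=9(u\cdot u')^2-3 .
$$

The field (8) acts as $C\mapsto B[S_u,C]$, with $u=(0,1,\sqrt2)/\sqrt3$. Its kernel is spanned by $\mathbb I$, $S_u$ and $Q_u$.

Transposition replaces $u$ by $u'=(0,-1,\sqrt2)/\sqrt3$, and $u\cdot u'=1/3$. Also, $\Theta=(\mathbb I+2Q_y)/3$ is orthogonal to $S_u$ and to $Q_u$, since $u_y^2=1/3$. The compression of Eq. (B1) to the kernel is therefore diagonal, with entries

$$
\frac{4K+2J}3,\qquad K+\frac J3,\qquad K-\frac J3 .
$$

The first entry belongs to $\psi$. It is a simple eigenvalue unless $K=-J$ or $K=-3J$.

By Rellich's theorem [13], $H/B$ has an orthonormal eigenbasis analytic in $1/B$. The limiting eigenvectors that lie in the kernel diagonalize the compression. One eigenvector is thus $\psi+O(1/B)$, and Eq. (3) gives $\epsilon=O(B^{-2})$. ∎

## Appendix C: Proof of Theorem 2

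**Necessity.** Let $\chi$ be a normalized eigenvector of $H_0+h$ with $|\langle\chi|\phi\rangle|^2=w$, and let $\rho_1'$ be its reduced state.

Replacing $H_0$ by $H_0+h$ does not change $g(\chi)$, because $\operatorname{Tr}([h_1,\rho_1']\rho_1')=0$. Since $|\chi\rangle\langle\chi|$ commutes with $H_0+h$, we get $g(\chi)=0$.

The projectors onto $\phi$ and $\chi$ differ by $2\sqrt{1-w}$ in trace norm. Hence $\|\rho_1-\rho_1'\|_\infty\le\sqrt{1-w}$, this difference being traceless. Using also $\|\rho_1'-\mathbb I/2\|_\infty\le1/2$, the commutators in $g(\phi)$ and $g(\chi)$ differ by at most $4\sqrt{1-w}$ in trace norm. Equation (3) now gives Eq. (9).

The commutator in $g(\phi)$ vanishes exactly when $\phi$ is an eigenvector of $\rho_1\otimes\mathbb I$, which means that $\phi$ is flat. Otherwise $g(\phi)$ is a nonzero linear functional of $H_0$.

**Sufficiency.** Let $\phi$ be flat with Schmidt rank $r$. The case $r=d$ is Theorem 1, so assume $r<d$.

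Let $\Pi_1,\Pi_2$ project onto the local supports of $\phi$. Put $P=\Pi_1\otimes\Pi_2$ and $Q=\mathbb I-P$. The on-site field

$$
G=(\mathbb I-\Pi_1)\otimes\mathbb I+\mathbb I\otimes(\mathbb I-\Pi_2)
$$

vanishes on the range of $P$ and is at least $1$ on the range of $Q$. If $r=1$, then $\phi$ is its only null vector, and a large multiple of $G$ stabilizes $\phi$. If $H_0$ is itself on-site, take $h=-H_0$.

In the remaining cases, apply the notation of Appendix A in dimension $r$ to $PH_0P$. Call the resulting drift matrix $T(\phi)$.

*Step 1: we may assume $T(\phi)\ne0$.* The function $\|T\|^2$ is real analytic on the connected local-unitary orbit of $\phi$. Suppose it vanishes identically.

The derivative of $\langle H_0\rangle$ with respect to a Schmidt phase is proportional to a diagonal entry of $T$. So $\langle H_0\rangle$ is independent of the Schmidt phases throughout the orbit. Taking a Fourier coefficient in these phases gives

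$$
\langle u_1,v_1|H_0|u_2,v_2\rangle=0\qquad\text{whenever }u_1\perp u_2\text{ and }v_1\perp v_2 .
$$

The operators $|u_2\rangle\langle u_1|$ span the traceless matrices. Hence $H_0$ is orthogonal to every tensor product of two traceless matrices. It is therefore on-site, a case already excluded.

Thus $T\ne0$ on a dense subset of the orbit. Since stabilizable states form a closed set, it suffices to treat that subset.

*Step 2: the solution of Appendix A persists in the full space.* Let $h_1,h_2$ be supported on $\Pi_1,\Pi_2$. For small $\mu$, define on the range of $P$ the Hermitian operator

$$
H_\mu=P(H_0+h)P-\mu\,PH_0Q\,\big[G+\mu Q(H_0+h)Q\big]^{-1}QH_0P ,
$$

where the inverse is taken on the range of $Q$. This is the Schur complement of $H_0+h+G/\mu$. Any null vector of $H_\mu$ extends, by a correction $O(\mu)$, to a null vector of $H_0+h+G/\mu$.

Fix a small $s>0$ and put $C=\mathbb I+sUcU^\dagger$. Consider the equation

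$$
H_\mu|C\rangle=i\tau|\mathbb I\rangle
$$

for the unknowns $X$, $V$, $U$ and real $\tau$. At $\mu=0$, Appendix A gives a solution with $\tau=0$.

Written in the eigenbasis of $C$, this matrix equation has a surjective derivative at that solution:

- Varying $X$ and $V$ produces all matrices with real diagonal, and leaves the imaginary part of the diagonal unchanged.
- Varying $U$ produces every traceless imaginary diagonal, because $\partial_Uf$ remains onto for small $s$.
- Varying $\tau$ produces the constant imaginary diagonal.

A nearby solution therefore exists for small $\mu\ne0$. Pairing the equation with $\langle C|$ gives $\tau=0$, since $H_\mu$ is Hermitian. Letting $\mu\to0$ and then $s\to0$ produces eigenvectors converging to $\phi$. ∎

## Appendix D: Proof of Theorem 3

The fields arise as Lagrange multipliers, as in proofs of eigenstate representability in density functional theory [14]. We combine this idea with the standard reduction to a nondegenerate critical manifold [15].

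Let $|x\rangle$ denote the product states occurring in the target, and let $\mathcal X$ be their span. We need diagonal on-site operators $G$ and $N_x$ with

$$
\ker G=\mathcal X,\qquad N_x|x'\rangle=\delta_{xx'}|x'\rangle .
$$

Let $m_i=\sum_aa|a\rangle\langle a|$ act on site $i$.

- For W states, take $G=\sum_im_i-1$ and $N_x=m_x$.
- For GHZ states, take $G=\sum_{i<n}d^{\,i}(m_i-m_n)$, and let $N_x$ project site 1 onto level $x$. Because $|m_i-m_n|<d$, this $G$ vanishes only when all $m_i$ agree.

Write $\chi=\sum_xr_xe^{i\theta_x}|x\rangle+v$, with $r_x>0$ and $v\perp\mathcal X$. Define

$$
\mathcal L=\langle\chi|\Big(G+\mu H_0-\sum_x\lambda_xN_x\Big)|\chi\rangle+\sum_x\lambda_x\alpha_x^2 .
$$

At $\mu=0$ this equals

$$
\langle v|G|v\rangle-\sum_x\lambda_x\big(r_x^2-\alpha_x^2+\langle v|N_x|v\rangle\big).
$$

As a function of $y=(r,\lambda,v)$, it has a critical point at $y_0=(\alpha,0,0)$. The Hessian there is nondegenerate, since $G$ is invertible on $\mathcal X^\perp$ and every $\alpha_x>0$.

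The phases range over a compact torus. The implicit function theorem thus gives, for small $\mu$, a smooth family of critical points $y(\theta,\mu)=y_0+O(\mu)$, uniformly in $\theta$.

Choose $\theta$ to maximize $\mathcal L(\theta,y(\theta,\mu))$ on the torus. All derivatives of $\mathcal L$ then vanish. Since $(r,\theta,v)$ are local coordinates for $\chi$,

$$
\Big[H_0+\mu^{-1}\Big(G-\sum_x\lambda_xN_x\Big)\Big]\chi=0 .
$$

Set $\mu=1/\Lambda$. The field has strength $O(\Lambda)$, and $\chi$ is within $O(1/\Lambda)$ of the target with phases $\theta$. Equation (3) gives $\epsilon=O(\Lambda^{-2})$. ∎
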